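\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\hil}{\mathcal{H}}
\newcommand{\hD}{\mathcal{D}}
\newcommand{\hS}{\mathcal{S}}
\newcommand{\hV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\pf}{\noindent {\bf Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title[Operator integrals of polynomials]{Domains and selfadjointness of the phase space operator integrals of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator integral of an arbitrary polynomial $f(q,p)$ with respect to an arbitrary covariant phase space observable. Its natural domain is determined for all generating states of finite rank and for all mixtures $\sum_n w_n|n\ket\bra n|$ of number states. For the latter, the domain is nontrivial exactly when $\sum_n w_n n^{k/2}<\infty$, where $k$ is the degree of $f$. This answers a question of Kiukas, Lahti and Ylinen on the Cartesian moment operators. For these states, a densely defined integral is closed (selfadjoint, if $f$ is real) if and only if its Weyl symbol $a$ satisfies $|\nabla a|\leq C(1+|a|)$. For a general state, a moment operator can be densely defined without being closed.
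\end{abstract}
\maketitle

\section{Introduction}

The operator integral $L(f,E)$ of a function $f$ with respect to a positive operator measure $E$ comes with a natural domain $D(f,E)$, on which all its matrix elements are absolutely convergent integrals \cite{LMY}. When $E=E^T$ is the covariant phase space observable generated by a state $T$, the map $f\mapsto L(f,E^T)$ is a quantization. One then wants to know on which vectors the quantized variable is defined, and whether it is selfadjoint there. Both questions are harder than for spectral measures, because $D(f,E)$ involves the total variations of complex measures and can exceed the square integrability domain $\widetilde D(f,E)$.

Let $x$ and $y$ be the coordinate functions of the phase plane. Kiukas, Lahti and Ylinen \cite{KLY05} determined $L(x^k,E^T)$ and $L(y^k,E^T)$ for $T=\sum_n w_n|n\ket\bra n|$ under the condition $\sum_n w_nn^k<\infty$, which is exactly the condition for $\widetilde D(x^k,E^T)\neq\{0\}$. They asked whether the natural domain can be nontrivial when this series diverges. For a single number state, they also treated certain sums of a polynomial in $x$ and a polynomial in $y$. In \cite{KLY06} they extended the result on moments to all $T$ for which $Q^k\sqrt T$ is Hilbert--Schmidt. In \cite{KLY08} they computed the moments of the margin $E^{T,x}$, a measure on the line, assuming only that $|Q|^{k/2}\sqrt T$ is Hilbert--Schmidt. As they point out, this gives a selfadjoint extension of $L(x^k,E^T)$ but does not determine that operator. Other choices of domain for operator integrals are compared in \cite{DKPY}.

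For the vacuum state, $L(f,E^T)$ is a Toeplitz operator in the Segal--Bargmann space. Closedness and adjoints of such operators have been studied for various classes of symbols in \cite{Janas,JS,Cichon}. The selfadjointness criterion of \cite{BLSW} concerns a larger domain, and among polynomials it covers those of degree at most two. We know of no earlier characterization of the polynomials for which the operator integral is selfadjoint, even for the vacuum.

Here we treat all polynomials $f$ and all states $T$. We attach to $f$ a space $\hD_f$, which for $f=x^k$ is $D(Q^k)$. Theorem \ref{general} shows that $D(f,E^T)$ is either trivial or lies between the Schwartz space and $\hD_f$. It also identifies the Weyl symbol $f_T$ of the integral, and gives a trace class condition under which the domain is all of $\hD_f$. This condition is necessary for a nontrivial domain when $T$ has finite rank, and when $T$ is a mixture of number states, where it becomes $\sum_n w_nn^{(\deg f)/2}<\infty$ (Theorem \ref{number}). Theorem \ref{closed} states that a nontrivial $L(f,E^T)$ is closed if and only if its domain is $\hD_f$ and
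\[
|\nabla f_T|\leq C(1+|f_T|)\quad\text{on }\R^2 .
\]
For real $f$, closedness is equivalent to selfadjointness. In the last section we apply these results to the moment operators and settle the questions left in \cite{KLY05,KLY08}.

The main tool is a pointwise estimate for the short-time Fourier transform with an arbitrary square integrable window (Proposition \ref{local}). It shows that no information is lost near the zeros of $f$. It is related to sampling estimates on relatively dense sets, for which see \cite{JaSp}. Its proof uses weak limits of translates and slowly varying weights, ideas due to Beurling and Sj\"ostrand (see \cite{Sjostrand,GOR}). The weight $m_f$ and the localizations at infinity used below are H\"ormander's \cite[Ch.~10]{Hormander}. The principle of testing a maximal estimate on limit operators goes back to Helffer and Nourrigat \cite{HN}.

\section{Operator integrals and phase space observables}

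\subsection{The operator integral}
Let $\hil=L^2(\R)$, with the inner product linear in the second argument. For a normalized positive operator measure $E$, put $E_{\psi,\vp}(B)=\bra\psi|E(B)\vp\ket$. The domain $D(f,E)$ consists of those $\vp$ for which $f$ is $E_{\psi,\vp}$-integrable for every $\psi\in\hil$. On it, $L(f,E)$ is defined by $\bra\psi|L(f,E)\vp\ket=\int f\,dE_{\psi,\vp}$. The set $\widetilde D(f,E)=\{\vp\mid\int|f|^2dE_{\vp,\vp}<\infty\}$ is a subspace of $D(f,E)$ \cite{LMY}. Directly from the definition,
\begin{equation}\label{symm}
\bra\psi|L(f,E)\vp\ket=\bra L(\cc f,E)\psi|\vp\ket,\qquad \psi,\vp\in D(f,E)=D(\cc f,E).
\end{equation}

\subsection{Phase space observables}
The facts recalled in this subsection are standard; see \cite{Folland,Grochenig,Werner}. We write $\hS$ and $\hS'$ for the Schwartz functions and the tempered distributions on $\R$, and $h_n=|n\ket$ for the Hermite functions. The letters $C,c$ denote positive constants, which may change from line to line.

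For $z=(q,p)\in\R^2$ let $dz=(2\pi)^{-1}dq\,dp$ and $W(z)=e^{i(pQ-qP)}$. This is the operator $W(-q,p)$ of \cite{KLY05}. For a bounded operator $X$ put $X_z=W(z)XW(z)^*$, so that $(X_z)_w=X_{z+w}$. A state $T$ generates the observable
\[
E^T(B)=\int_BT_z\,dz .
\]
For a measurable function $g$, define
\[
I(g,X,\vp)=\sup_{\|\psi\|\leq1}\int|g(z)|\,|\bra\psi|X_z\vp\ket|\,dz .
\]
The closed graph theorem, applied to $\psi\mapsto g\bra T_{(\cdot)}\vp|\psi\ket\in L^1(\R^2)$, shows that $\vp\in D(g,E^T)$ if and only if $I(g,T,\vp)<\infty$. In that case $\|L(g,E^T)\vp\|\leq I(g,T,\vp)$.

Let $V_\eta\vp(z)=\bra W(z)\eta|\vp\ket$ and $V=V_{h_0}$. Then $Vh_0(z)=e^{-|z|^2/4}$, and
\begin{gather}
\int\cc{V_\xi\psi}\,V_\eta\vp\,dz=\bra\psi|\vp\ket\bra\eta|\xi\ket,\label{orth}\\
|V_\eta(W(w)\vp)(z)|=|V_\eta\vp(z-w)|,\qquad e_wV_\eta\vp=V_{W(w)\eta}(W(w)\vp),\label{cov}
\end{gather}
where $e_w(q,p)=e^{i(p'q-q'p)}$ for $w=(q',p')$. In particular, $\vp=\int V\vp(w)W(w)h_0\,dw$. The norms $\int(1+|z|)^j|V\vp|\,dz$, $j\in\N$, define the space $\hS$ and its topology.

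The function $V_\eta\vp$ arises from $\vp\otimes\cc\eta$ by a linear change of variables, a partial Fourier transform, and multiplication by $e^{iqp/2}$. Hence $V_\eta u\in\hS'(\R^2)$ is defined for $\eta,u\in\hS'$. It is weakly continuous in each of them, and it vanishes only if $\eta=0$ or $u=0$. The distribution $Vu$ is the continuous function $z\mapsto\bra W(z)h_0|u\ket$.

The Weyl quantization $g^W$ of a polynomial $g$ depends linearly on $g$ and sends $(\lambda q+\mu p)^n$ to $(\lambda Q+\mu P)^n$. It acts on $\hS$ and on $\hS'$, and its formal adjoint is $\cc g^W$. If $\Delta$ is the Laplacian of $\R^2$, then
\begin{gather}
W(z)^*g^WW(z)=g(z+\cdot)^W,\qquad \bra W(z)h_0|g^WW(z)h_0\ket=(e^{\Delta/4}g)(z),\label{wick}\\
\int g\,\cc{V\psi}\,V\vp\,dz=\bra\psi|(e^{\Delta/4}g)^W\vp\ket,\qquad\psi\in\hS,\ \vp\in\hil.\label{antiwick}
\end{gather}

\subsection{The space associated with a polynomial}
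Let $f\neq0$ be a complex polynomial on $\R^2$ of degree at most $k$. Let $\hV_f$ be the linear span of all its derivatives $\partial^\alpha f$, including $f$ itself, and put
\[
m_f=\Big(\sum_\alpha|\partial^\alpha f|^2\Big)^{1/2},\qquad f^*(z)=\cc{f(-z)}.
\]
Some derivative of $f$ is a nonzero constant, so $\inf m_f>0$. By Taylor's formula, $\hV_f$ contains the translates of $f$, and
\begin{equation}\label{moderate}
m_f(z+w)\leq C(1+|w|)^km_f(z),
\end{equation}
with $C$ depending only on $k$. Define
\[
\hD_f=\{\vp\in\hil\mid g^W\vp\in\hil\text{ for all }g\in\hV_f\},\qquad
\|\vp\|_f^2=\sum_\alpha\|(\partial^\alpha f)^W\vp\|^2 .
\]
This is a Hilbert space, continuously embedded in $\hil$. For example, $\hD_{x^k}=D(Q^k)$. The next lemma identifies $\hD_f$ as the modulation space with weight $m_f$.

\begin{lemma}\label{space}
\begin{itemize}
\item[(a)] If $\vp\in\hD_f$ and $\eta\in\hD_{f^*}$, then $\|m_fV_\eta\vp\|_2\leq C\|\vp\|_f\|\eta\|_{f^*}$. Consequently, for $\xi\in\hil$,
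\begin{equation}\label{rankone}
I(m_f,|\xi\ket\bra\eta|,\vp)\leq C\|\xi\|\,\|\eta\|_{f^*}\|\vp\|_f .
\end{equation}
\item[(b)] For $\vp\in\hil$, the quantities
\[
\|\vp\|_f,\qquad\|m_fV\vp\|_2,\qquad\sup_{\|\psi\|\leq1}\int m_f|V\psi||V\vp|\,dz
\]
are simultaneously finite, and they are equivalent norms on $\hD_f$.
\item[(c)] $\hS$ is dense in $\hD_f$.
\end{itemize}
\end{lemma}
\pf (a) Expand $f(z-w)=\sum_jg_j(z)\cc{g_j'(w)}$, where $(g_j)$ is a basis of $\hV_f$. The coordinate functionals of this basis are linear combinations of point evaluations, so $g_j'\in\hV_{f^*}$. We claim that
\begin{equation}\label{product}
fV_\eta\vp=\sum_jV_{(g_j')^W\eta}(g_j^W\vp)
\end{equation}
for all $\eta,\vp\in\hS'$. Differentiating the second identity of \eqref{cov} at $w=0$ gives
\[
\ell V_\eta\vp=V_\eta(\ell^W\vp)-V_{\ell^W\eta}\vp
\]
for each real linear form $\ell$, first on $\hS$ and then by continuity on $\hS'$. Iteration gives \eqref{product} for $f=\ell^n$. These powers span all polynomials, and the right side of \eqref{product} depends only on the polynomial $f(z-w)$, and linearly. The claim follows.

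Now apply \eqref{product} to each derivative of $f$ and use \eqref{orth}. This gives the first estimate. The second follows by the Cauchy--Schwarz inequality, since $\bra\psi|(|\xi\ket\bra\eta|)_z\vp\ket=\cc{V_\xi\psi(z)}V_\eta\vp(z)$.

(b) By (a), the second quantity is at most a constant times the first. The third is at most the second. If the third is finite, then \eqref{antiwick} shows that $(e^{\Delta/4}g)^W\vp\in\hil$ for every $g\in\hV_f$, with a corresponding bound. Since $e^{\Delta/4}$ maps $\hV_f$ onto itself, this controls $\|\vp\|_f$.

(c) The vector $\vp_r=\int_{|w|\leq r}V\vp(w)W(w)h_0\,dw$ lies in $\hS$. By \eqref{moderate},
\[
m_f(z)|V(\vp-\vp_r)(z)|\leq C\int_{|w|>r}(1+|z-w|)^ke^{-|z-w|^2/4}m_f(w)|V\vp(w)|\,dw .
\]
For $\vp\in\hD_f$, Young's inequality and (b) give $\|\vp-\vp_r\|_f\to0$ as $r\to\infty$.
\eop

\subsection{A local estimate}
Fix $k$, and let $\kappa(w)=(1+|w|)^{-k-3}$. The following compactness lemma will be used in Propositions \ref{local} and \ref{maximal}.

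\begin{lemma}\label{limit}
For each $n\geq1$, let $f_n\neq0$ be a polynomial of degree at most $k$, let $\vp_n\in\hil$, and let $H_n\geq0$ be a measurable function on $\R^2$. Assume that there are points $y_n$ with
\begin{equation}\label{violation}
m_{f_n}(y_n)|V\vp_n(y_n)|>n^{k+4}(\kappa*H_n)(y_n).
\end{equation}
Then there are $z_n\in\R^2$ and $c_n>0$ such that, with
\[
b_n=\frac{f_n(z_n+\cdot)}{m_{f_n}(z_n)},\qquad u_n=c_nm_{f_n}(z_n)W(z_n)^*\vp_n,
\]
the following statements hold along a subsequence.
\begin{itemize}
\item[(a)] $b_n$ converges to a polynomial $b\neq0$.
\item[(b)] $u_n$ converges weakly in $\hS'$ to some $u\neq0$, and $Vu$ is bounded.
\item[(c)] $c_nH_n(z_n+\cdot)\to0$ in $L^1_{\rm loc}(\R^2)$.
\end{itemize}
\end{lemma}
\pf Put $G_n=m_{f_n}|V\vp_n|$ and $\omega_n(w)=(1+|w|/n)^{k+3}$. The continuous function $G_n/\omega_n(\cdot-y_n)$ is not zero and vanishes at infinity. Let $z_n$ be a point where it is maximal, and let $c_n=1/G_n(z_n)$. Since $\omega_n$ is submultiplicative,
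\begin{equation}\label{normalized}
m_{b_n}(w)|Vu_n(w)|=c_nG_n(z_n+w)\leq\omega_n(w),\qquad m_{b_n}(0)=|Vu_n(0)|=1.
\end{equation}
The condition $m_{b_n}(0)=1$ places $b_n$ on the unit sphere of a finite dimensional space. This gives (a).

By \eqref{moderate} and \eqref{normalized}, $|Vu_n(w)|\leq C(1+|w|)^{2k+3}$ uniformly in $n$. Hence $(u_n)$ is bounded in $\hS'$, and a subsequence converges weakly to some $u$. Then $Vu_n\to Vu$ pointwise, so $|Vu(0)|=1$ and $m_b|Vu|\leq1$. As $\inf m_b>0$, we get (b).

For $|w|\leq r$ we have $1/\kappa(z_n+w-y_n)\leq(1+r)^{k+3}n^{k+3}\omega_n(z_n-y_n)$. Also, $\omega_n(z_n-y_n)G_n(y_n)\leq G_n(z_n)$ by the choice of $z_n$. Therefore \eqref{violation} gives
\[
c_n\int_{|w|\leq r}H_n(z_n+w)\,dw\leq(1+r)^{k+3}\,\frac{c_n\omega_n(z_n-y_n)G_n(y_n)}{n}\leq\frac{(1+r)^{k+3}}n,
\]
which proves (c).
\eop

\begin{proposition}\label{local}
Let $\eta\in\hil$, $\eta\neq0$. There is a constant $C$, depending only on $\eta$ and $k$, such that
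\[
m_f(z)|V\vp(z)|\leq C\,(\kappa*|fV_\eta\vp|)(z)
\]
for all $z\in\R^2$, all $\vp\in\hil$, and all polynomials $f$ of degree at most $k$.
\end{proposition}
\pf If not, Lemma \ref{limit} applies with $H_n=|f_nV_\eta\vp_n|$. In this case $c_nH_n(z_n+\cdot)=|b_nV_\eta u_n|$. Since $b_nV_\eta u_n\to bV_\eta u$ as distributions, we obtain $bV_\eta u=0$.

We show next that $V_\eta u$ is a function, using a familiar identity for products of short-time Fourier transforms (cf.\ \cite{Janssen}). By \eqref{orth} and \eqref{cov},
\[
\int e_w(z)e^{-|z|^2/4}V_\eta u(z)\,dz=\bra h_0|W(w)u\ket\bra W(w)\eta|h_0\ket .
\]
This holds for $u\in\hS$. By continuity it holds for $u\in\hS'$, the integral being read as a distributional pairing. The right side has modulus $|Vu(-w)||V\eta(-w)|$, which is square integrable because $Vu$ is bounded. By Plancherel's theorem, $e^{-|z|^2/4}V_\eta u\in L^2(\R^2)$.

The zero set of $b$ has measure zero. Thus $bV_\eta u=0$ forces $V_\eta u=0$, which is impossible since $\eta\neq0$ and $u\neq0$.
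\eop

\section{Operator integrals of arbitrary polynomials}

\subsection{The operators $L(f,E^T)$ for a general state $T$}
Let $\mu^T$ be the probability measure $\bra h_0|T_zh_0\ket\,dz$. Whenever $m_f$ is $\mu^T$-integrable, we define the polynomial
\begin{equation}\label{symbol}
f_T=e^{-\Delta/4}\int f(\cdot+w)\,d\mu^T(w).
\end{equation}
Each $f(\cdot+w)-f$ lies in the span of the derivatives of $f$ of positive order, and hence so does $f_T-f$. Thus $f_T=(1+R)f$, where $R$ is a differential operator with constant coefficients and no constant term. Since $R$ is nilpotent on $\hV_f$, the polynomial $f$ is in turn a combination of derivatives of $f_T$. It follows that
\begin{equation}\label{samespace}
\hV_{f_T}=\hV_f,\qquad\hD_{f_T}=\hD_f .
\end{equation}

\begin{theorem}\label{general}
Let $T$ be a state and $f\neq0$ a polynomial.
\begin{itemize}
\item[(a)] $D(f,E^T)\subset\hD_f$.
\item[(b)] Assume that $D(f,E^T)\neq\{0\}$. Then $\hS\subset D(f,E^T)$ and $T\hS\subset\hD_{f^*}$. Moreover, $m_f$ is $\mu^T$-integrable, and
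\[
L(f,E^T)\vp=f_T^W\vp\quad\text{for all }\vp\in D(f,E^T).
\]
\item[(c)] If $T$ is a trace class operator from $\hil$ to $\hD_{f^*}$, then $D(f,E^T)=\hD_f$.
\item[(d)] If $T$ has finite rank, then $D(f,E^T)$ is $\hD_f$ or $\{0\}$, according to whether $T\hil\subset\hD_{f^*}$ or not.
\end{itemize}
\end{theorem}
\pf Let $k=\deg f$.

(a) Let $\xi\in\hS$ and $\eta=T\xi$. By \eqref{orth}, $|h_0\ket\bra\xi|=\int\rho(w)W(w)\,dw$ in the weak sense, where $\rho=V_\xi h_0\in L^1(\R^2)$. Therefore
\[
\cc{V\psi(z)}\,V_\eta\vp(z)=\int\rho(w)\bra\psi|W(z)W(w)TW(z)^*\vp\ket\,dw .
\]
The operators $W(z)$ and $W(w)$ commute up to a phase, so the matrix element on the right has modulus $|\bra W(w)^*\psi|T_z\vp\ket|$. Hence, for any measurable $g$,
\begin{equation}\label{extract}
\int|g||V\psi||V_{T\xi}\vp|\,dz\leq\|\rho\|_1I(g,T,\vp)\|\psi\| .
\end{equation}
Now let $\vp\in D(f,E^T)$, and choose $\xi$ so that $\eta\neq0$. Proposition \ref{local}, \eqref{cov} and \eqref{extract} give
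\begin{align*}
\int m_f|V\psi||V\vp|\,dz&\leq C\int\kappa(w)\int|f|\,|V(W(w)\psi)|\,|V_\eta\vp|\,dz\,dw\\
&\leq CI(f,T,\vp)\|\psi\| .
\end{align*}
By Lemma \ref{space}(b), $\vp\in\hD_f$.

(b) Fix $\vp_0\in D(f,E^T)$, $\vp_0\neq0$. This time we use $\vp_0$ as the window. Apply Proposition \ref{local} at the origin to the polynomial $f(z-\cdot)$ and the vector $T_z\psi$. The constant does not depend on $z$ or $\psi$, and we get
\begin{align*}
m_f(z)|\bra h_0|T_z\psi\ket|&\leq C\int\kappa(w)|f(z-w)|\,|\bra W(w)\vp_0|T_z\psi\ket|\,dw\\
&=C\int\kappa(w)|f(z-w)|\,|\bra W(w)^*\psi|T_{z-w}\vp_0\ket|\,dw .
\end{align*}
Integration over $z$ yields
\begin{equation}\label{vacuum}
I(m_f,T,h_0)\leq CI(f,T,\vp_0)<\infty .
\end{equation}
In particular, $\int m_f\,d\mu^T<\infty$.

Since $\bra\psi|T_zW(w)h_0\ket=\bra W(w)^*\psi|T_{z-w}h_0\ket$, it follows from \eqref{moderate} and \eqref{vacuum} that $I(m_f,T,W(w)h_0)\leq C(1+|w|)^k$. Expanding $\vp\in\hS$ in the vectors $W(w)h_0$, we obtain
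\[
I(m_f,T,\vp)\leq C\int(1+|w|)^k|V\vp(w)|\,dw .
\]
So $\hS\subset D(f,E^T)$, and $L(f,E^T)$ is continuous from $\hS$ to $\hil$.

Next take $g=m_f$ and $\vp=h_0$ in \eqref{extract}, and substitute $-z$ for $z$. We have $m_f(-z)=m_{f^*}(z)$ and $|V_{T\xi}h_0(-z)|=|V(T\xi)(z)|$, while $V\psi(-z)$ is the transform of the reflected function $\psi(-\cdot)$. Lemma \ref{space}(b) thus gives $T\xi\in\hD_{f^*}$ for every $\xi\in\hS$.

To identify the operator, let $A=L(f,E^T)|_{\hS}-f_T^W|_{\hS}$. By \eqref{wick} and \eqref{symbol},
\[
\bra W(z)h_0|AW(z)h_0\ket=\int f(z+w)\,d\mu^T(w)-(e^{\Delta/4}f_T)(z)=0 .
\]
With $\lambda=(q+ip)/\sqrt2$, the series $W(z)h_0=e^{-|\lambda|^2/2}\sum_n\lambda^nh_n/\sqrt{n!}$ converges in $\hS$. Comparing the coefficients of $\cc\lambda{}^m\lambda^n$ shows that all $\bra h_m|Ah_n\ket$ vanish, so $A=0$. The same holds for $\cc f$, and $(\cc f)_T=\cc{f_T}$. For $\vp\in D(f,E^T)$ and $\psi\in\hS$, \eqref{symm} now gives $\bra\psi|L(f,E^T)\vp\ket=\bra(\cc{f_T})^W\psi|\vp\ket$. This means that $L(f,E^T)\vp=f_T^W\vp$.

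(c) By assumption, $T=\sum_n|\eta_n\ket\bra\xi_n|$ with $\sum_n\|\eta_n\|_{f^*}\|\xi_n\|<\infty$. Since $T=T^*$, also $T=\sum_n|\xi_n\ket\bra\eta_n|$. Summing \eqref{rankone} over $n$ gives $I(f,T,\vp)\leq C\|\vp\|_f$ for $\vp\in\hD_f$. The reverse inclusion is (a).

(d) If $T$ has finite rank, then $T\hS=T\hil$, so the claim follows from (b) and (c).
\eop

\noindent {\bf Remark.} It was shown in \cite{KLY06} that $D(f,E^T)$ is trivial or dense, provided that it is contained in the domain of every translate of $f$. That hypothesis is evident for polynomials in one coordinate, but not, for instance, for $f=xy$. Part (b) requires no such hypothesis.

\subsection{The operators $L(f,E^T)$ for mixtures of number states}

\begin{theorem}\label{number}
Let $T=\sum_nw_n|n\ket\bra n|$ be a state and $f$ a polynomial of degree $k\geq1$. Then $D(f,E^T)\neq\{0\}$ if and only if
\begin{equation}\label{threshold}
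\sum_nw_nn^{k/2}<\infty .
\end{equation}
In that case $D(f,E^T)=\hD_f$, and $L(f,E^T)$ is the restriction of $f_T^W$ to $\hD_f$, where
\begin{equation}\label{numbersymbol}
f_T=e^{-\Delta/4}\sum_{0\leq j\leq k/2}\bigg(\sum_nw_n\binom{n+j}{j}\bigg)\frac{\Delta^jf}{2^jj!}.
\end{equation}
\end{theorem}
\pf The measure $\mu^T$ has the rotation invariant density $e^{-|z|^2/2}\sum_nw_n(|z|^2/2)^n/n!$. Hence, for $s\geq0$,
\begin{equation}\label{radial}
\int|z|^s\,d\mu^T=2^{s/2}\sum_nw_n\frac{\Gamma(n+1+s/2)}{n!}.
\end{equation}
Assume that $D(f,E^T)\neq\{0\}$. Then $\int|f|\,d\mu^T<\infty$ by Theorem \ref{general}(b). The leading homogeneous part of $f$ does not vanish identically on the unit circle, so the mean of $|f|$ over the circle $|z|=r$ is at least $cr^k$ for large $r$. Thus \eqref{radial} is finite for $s=k$, which is equivalent to \eqref{threshold}.

Conversely, each $g^W$ with $g\in\hV_{f^*}$ is a polynomial of degree at most $k$ in the raising and lowering operators. Therefore $\|h_n\|_{f^*}\leq C(1+n)^{k/2}$. If \eqref{threshold} holds, then $\sum_nw_n\|h_n\|_{f^*}<\infty$, and Theorem \ref{general}(c) applies.

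Finally, the mean of $f(\cdot+w)$ over $|w|=r$ is $\sum_jr^{2j}\Delta^jf/(4^j(j!)^2)$, by Pizzetti's formula. Inserting this and \eqref{radial} into \eqref{symbol} gives \eqref{numbersymbol}.
\eop

\section{Closedness and selfadjointness}

We need the fact that a localization at infinity of a polynomial in the plane depends on only one variable. This is contained in \cite[Sect.~10.2]{Hormander}; we include a short proof.

\begin{lemma}\label{onevariable}
Let $a$ be a polynomial on $\R^2$. Assume that $m_a(z_n)\to\infty$ and $a(z_n+\cdot)/m_a(z_n)\to b$. Then there are $\theta\in\R$ and a polynomial $\beta$ in one variable such that $b(q,p)=\beta(q\cos\theta+p\sin\theta)$.
\end{lemma}
\pf For a polynomial $g\neq0$, put $\Phi_g(z)=g(z+\cdot)/m_g(z)$. This is a semialgebraic map from $\R^2$ to a finite dimensional space of polynomials. The set $S=\Phi_a(\R^2)$ has dimension at most two, so $\cc S\setminus S$ has dimension at most one \cite[Sect.~2.8]{BCR}.

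We have $m_b(0)=1$ and $\Phi_b(w)=\lim_n\Phi_a(z_n+w)\in\cc S$ for every $w$. Since $m_a(z_n)\to\infty$, the degree of $b$ is smaller than that of $a$, whereas all elements of $S$ have the degree of $a$. Hence $\Phi_b(\R^2)\subset\cc S\setminus S$. An injective semialgebraic map preserves dimension \cite[Sect.~2.8]{BCR}, so $\Phi_b$ is not injective.

Thus $b(w+\cdot)=c\,b(w'+\cdot)$ for some $w\neq w'$, and the terms of highest degree show that $c=1$. A polynomial with period $w-w'$ is constant in the direction of $w-w'$.
\eop

For such a polynomial, $b^W=e^{i\theta N}\beta(Q)e^{-i\theta N}$, where $N$ is the number operator. The unitary operator $e^{i\theta N}$ acts bijectively on $\hS$ and on $\hS'$.

\begin{proposition}\label{maximal}
For a polynomial $a\neq0$ on $\R^2$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $|\nabla a|\leq C(1+|a|)$ on $\R^2$ for some $C$.
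\item[(ii)] $\hD_a=\{\vp\in\hil\mid a^W\vp\in\hil\}$.
\item[(iii)] The restriction of $a^W$ to $\hD_a$ is a closed operator in $\hil$.
\end{itemize}
\end{proposition}
\pf If (i) holds, then $\log(1+|a|)$ is Lipschitz continuous, so $\sup_{|w|\leq1}|a(z+w)|\leq C(1+|a(z)|)$. All norms on the polynomials of degree at most $k=\deg a$ are equivalent. Hence (i) is equivalent to
\begin{equation}\label{dominate}
m_a\leq C(1+|a|).
\end{equation}

Assume \eqref{dominate}. We claim that, for all $\vp\in\hil$,
\begin{equation}\label{pointwise}
m_a|V\vp|\leq C\,\kappa*\big(|V(a^W\vp)|+|V\vp|\big)\quad\text{on }\R^2 .
\end{equation}
Otherwise Lemma \ref{limit} applies with $f_n=a$ and $H_n=|V(a^W\vp_n)|+|V\vp_n|$. By \eqref{wick},
\[
c_nH_n(z_n+\cdot)=|V(b_n^Wu_n)|+\frac{|Vu_n|}{m_a(z_n)} .
\]
The left side tends to zero in $L^1_{\rm loc}$, while $V(b_n^Wu_n)\to V(b^Wu)$ and $Vu_n\to Vu$ pointwise. The limits are continuous and $Vu\neq0$. Fatou's lemma therefore gives $b^Wu=0$ and $m_a(z_n)\to\infty$.

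Evaluate \eqref{dominate} at $z_n+w$, divide by $m_a(z_n)$, and let $n\to\infty$. The result is $m_b\leq C|b|$, so the polynomial $\beta$ of Lemma \ref{onevariable} has no real zeros. Then $\beta(Q)$, and with it $b^W$, is injective on $\hS'$. This contradicts $u\neq0$ and proves \eqref{pointwise}. If now $\vp\in\hil$ and $a^W\vp\in\hil$, Young's inequality gives $m_aV\vp\in L^2(\R^2)$. By Lemma \ref{space}(b), $\vp\in\hD_a$. Thus (i) implies (ii).

Since $a^W$ is continuous on $\hS'$, (ii) implies (iii).

Assume (iii). By the open mapping theorem,
\begin{equation}\label{apriori}
\|\vp\|_a\leq C(\|a^W\vp\|+\|\vp\|),\qquad\vp\in\hD_a .
\end{equation}
If \eqref{dominate} fails, there are points $z_n$ with $m_a(z_n)/(1+|a(z_n)|)\to\infty$. Along a subsequence, $a(z_n+\cdot)/m_a(z_n)$ converges to a polynomial $b\neq0$ with $b(0)=0$. Apply \eqref{apriori} to $W(z_n)\vp$ with $\vp\in\hS$, divide by $m_a(z_n)$, and pass to the limit. By \eqref{wick}, this gives $\|\vp\|_b\leq C\|b^W\vp\|$, and in particular $\|\vp\|\leq C\|b^W\vp\|$.

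By Lemma \ref{onevariable}, it follows that $\|\vp\|\leq C\|\beta(Q)\vp\|$ for all $\vp\in\hS$, where $\beta(0)=0$. This fails for unit vectors supported sufficiently near the origin. Hence (iii) implies (i).
\eop

\begin{theorem}\label{closed}
Let $T$ be a state and $f\neq0$ a polynomial with $D(f,E^T)\neq\{0\}$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $L(f,E^T)$ is closed.
\item[(ii)] $L(f,E^T)=L(\cc f,E^T)^*$.
\item[(iii)] $D(f,E^T)=\hD_f$, and $|\nabla f_T|\leq C(1+|f_T|)$ on $\R^2$ for some $C$.
\end{itemize}
In particular, for real $f$, the operator $L(f,E^T)$ is selfadjoint if and only if {\rm (iii)} holds. The equality of domains in {\rm (iii)} is automatic if $T$ is a mixture of number states or has finite rank.
\end{theorem}
\pf Adjoints are closed, so (ii) implies (i).

Assume (i). By Theorem \ref{general}, $\hS\subset D(f,E^T)\subset\hD_f$, and $L(f,E^T)$ is a restriction of $f_T^W$. The latter is bounded from $\hD_f$ to $\hil$, and $\hS$ is dense in $\hD_f$. Closedness thus gives $D(f,E^T)=\hD_f$. The gradient inequality follows from \eqref{samespace} and Proposition \ref{maximal}.

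Assume (iii). By \eqref{symm}, $L(f,E^T)\subset L(\cc f,E^T)^*$. If $\vp$ is in the domain of this adjoint, testing against $\hS$ shows that $f_T^W\vp\in\hil$. By Proposition \ref{maximal} and \eqref{samespace}, $\vp\in\hD_f=D(f,E^T)$. This proves (ii).

The last statement follows from Theorems \ref{general}(d) and \ref{number}.
\eop

\noindent {\bf Examples.} Let $T$ be a mixture of number states satisfying \eqref{threshold} for the degree in question.

(1) Let $f=p^2+v(q)$, where $v$ is a nonconstant real polynomial. Then $f_T=p^2+v_1(q)$, where $v_1$ has the same leading term as $v$. If $v$ is bounded below, the gradient inequality holds. Otherwise $p$ is unbounded on the zero set of $f_T$, and the inequality fails. So $L(f,E^T)$ is selfadjoint exactly when $v$ is bounded below.

(2) For $f=qp$ we have $f_T=f$. The integral is not closed, although its closure is the selfadjoint generator of dilations.

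(3) Selfadjointness can depend on the state. Let $f=(q^2-\gamma)p^2$ with $\gamma\in\R$, and let $s=\sum_nw_n(n+\frac12)$. By \eqref{numbersymbol},
\[
f_T=(q^2+s-\gamma)(p^2+s)+\text{const}.
\]
The gradient inequality holds if $s>\gamma$. If $s\leq\gamma$, then on the curve $q^2=\gamma-s+(p^2+s)^{-1}$ the polynomial $f_T$ is constant and $\partial_qf_T$ is unbounded. Hence $L(f,E^T)$ is selfadjoint exactly when the mean photon number of $T$ exceeds $\gamma-\frac12$.

\medskip
\noindent {\bf Remark.} For $T=|0\ket\bra0|$, Lemma \ref{space} and Theorem \ref{general} give
\[
D(f,E^T)=\hD_f=\{\vp\in\hil\mid fV\vp\in L^2(\R^2)\}.
\]
Thus Theorem \ref{closed} characterizes the closed Toeplitz operators with polynomial symbols in the Segal--Bargmann space of one variable, when the domain consists of those $F$ for which $fF$ is square integrable. The criterion is the gradient inequality for $e^{\Delta/4}f$. The theorem does not classify essential selfadjointness, which is a weaker property, as Example (2) shows.

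\section{Moment operators of the Cartesian margins}

We now return to the functions $x^k$ and $y^k$. Let $\nu_j$ denote the $j$th moment of the position distribution of $T$, whenever it exists.

\begin{theorem}\label{moments}
Let $k\geq1$, and let $T$ be a state.
\begin{itemize}
\item[(a)] Either $D(x^k,E^T)=\{0\}$, or $L(x^k,E^T)$ is essentially selfadjoint with closure
\begin{equation}\label{momentformula}
\sum_{l=0}^k\binom kl(-1)^{k-l}\nu_{k-l}Q^l\quad\text{on }D(Q^k).
\end{equation}
\item[(b)] If $T\hil\subset D(Q^k)$ and $Q^kT$ is trace class, then $L(x^k,E^T)$ equals the selfadjoint operator \eqref{momentformula}.
\item[(c)] If $T$ has finite rank or is a mixture of number states, and the condition in {\rm (b)} fails, then $D(x^k,E^T)=\{0\}$. For mixtures of number states, that condition is equivalent to $\sum_nw_nn^{k/2}<\infty$.
\item[(d)] There is a state $T$ with $\hS\subset D(x^k,E^T)\subsetneq D(Q^k)$. For this state, $L(x^k,E^T)$ is densely defined but not closed.
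\end{itemize}
The same statements hold for $y$, $P$ and the momentum distribution of $T$.
\end{theorem}
\pf Let $f=x^k$. Then $\hD_f=\hD_{f^*}=D(Q^k)$, and $m_f$ is comparable to $(1+|q|)^k$.

(a) The $q$-margin of $\mu^T$ is the distribution of $G-X$, where $X$ has the position distribution of $T$ and $G$ is an independent centred normal variable of variance $\frac12$ (cf.\ \cite[Sect.~4]{KLY08}). If the domain is nontrivial, Theorem \ref{general}(b) shows that $|X|^k$ has finite expectation. The factor $e^{-\Delta/4}$ in \eqref{symbol} cancels the average over $G$, so $f_T$ is the expectation of $(q-X)^k$. This gives \eqref{momentformula}. That operator is selfadjoint and has $\hS$ as a core.

Parts (b) and (c) follow from Theorem \ref{general}(c),(d) and from Theorem \ref{number} and its proof.

(d) For integers $R\geq1$, consider the unit vectors
\[
\xi(t)=R^{k/2}h_0(R^kt),\qquad\zeta=W(R,0)h_0 .
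\]
They satisfy $\|\xi\|_f\leq C$, $\|\zeta\|_f\leq CR^k$ and $\|\xi\|_1\leq CR^{-k/2}$. Here and below, the constants do not depend on $R$. Put $\chi=\xi+R^{-k/2}\zeta$ and $S^R=|\chi\ket\bra\chi|$. Then $S^R\geq0$, its trace is at most $4$, and $S^R=X^R+Y^R$, where
\[
X^R=R^{-k/2}|\xi\ket\bra\zeta|,\qquad Y^R=|\chi\ket\bra\xi|+R^{-k}|\zeta\ket\bra\zeta| .
\]
By \eqref{rankone}, $I(m_f,Y^R,\vp)\leq C\|\vp\|_f$. We show that $X^R$ has a uniform bound of this kind for $\vp=h_0$, but not for $\vp=\xi$.

For $\vp=h_0$, note that $|V_\xi\psi(q,p)|\leq(\xi*|\psi|)(q)$, and that $\|\xi*|\psi|\|_2\leq CR^{-k/2}\|\psi\|$ by Young's inequality. Also, $|V_\zeta h_0(z)|=e^{-((q+R)^2+p^2)/4}$. Integrating over $p$ and applying the Cauchy--Schwarz inequality in $q$, we get
\[
I(m_f,X^R,h_0)\leq CR^{-k}\Big(\int(1+|q|)^{2k}e^{-(q+R)^2/2}\,dq\Big)^{1/2}\leq C .
\]
For $\vp=\xi$, take $\psi=W(-R,0)h_0$. Since $\xi$ and $h_0$ are even, $|V\xi|^2$ is an even probability density, and $|V_\xi\psi(z)|=|V_\zeta\xi(z)|=|V\xi(z+(R,0))|$. Therefore
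\[
I(m_f,X^R,\xi)\geq cR^{-k/2}\int(1+|q-R|)^k|V\xi(z)|^2\,dz\geq\tfrac12cR^{k/2},
\]
where the last step keeps only the half plane $q\leq0$. Altogether,
\begin{equation}\label{twobounds}
\sup_RI(m_f,S^R,h_0)<\infty,\qquad\sup_R\ \sup_{\|\vp\|_f\leq1}I(m_f,S^R,\vp)=\infty .
\end{equation}

For $\lambda\in\ell^1$ let $S(\lambda)=\sum_R\lambda_RS^R$. If $\lambda\geq0$ and $\lambda\neq0$, a positive multiple $T$ of $S(\lambda)$ is a state. The first relation in \eqref{twobounds} gives $h_0\in D(f,E^T)$, so $\hS\subset D(f,E^T)$ by Theorem \ref{general}(b).

Suppose that $D(f,E^T)=D(Q^k)$ for all these states. Since $m_f\leq C(1+|f|)$, the map
\[
(\lambda,\psi,\vp)\mapsto m_f\,\bra\psi|S(\lambda)_{(\cdot)}\vp\ket
\]
then takes all of $\ell^1\times\hil\times\hD_f$ into $L^1(\R^2)$. It is linear or antilinear in each variable, and it is separately continuous by the closed graph theorem. By the uniform boundedness principle it is bounded, contrary to the second relation in \eqref{twobounds}. So one of these states has $D(f,E^T)\neq D(Q^k)$, and by (a) its moment operator is not closed.

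The statements for $y$ follow by conjugation with the Fourier transform.
\eop

\noindent {\bf Remarks.} (1) The question in \cite{KLY05} concerns mixtures of number states for which $\sum_nw_nn^k$ diverges, but all the series $\sum_nw_n\bra n|Q^j|n\ket$ with $j\leq k$ converge. The latter means that $\sum_nw_nn^{\lfloor k/2\rfloor}<\infty$. For even $k$, the domain is then always $D(Q^k)$. For odd $k$, it can be either $D(Q^k)$ or $\{0\}$, and \eqref{threshold} decides between the two. For the example given there, with $w_n$ proportional to $n^{-k-1}$, the moment operator is selfadjoint on $D(Q^k)$ for every $k$, although its square integrability domain is $\{0\}$.

(2) If $Q^k\sqrt T$ is Hilbert--Schmidt, then $Q^kT=(Q^k\sqrt T)\sqrt T$ is trace class. Thus (b) contains the selfadjointness result of \cite{KLY06}, and the example just mentioned shows that it is strictly stronger.

(3) Assume, as in \cite{KLY08}, that $|Q|^{k/2}\sqrt T$ is Hilbert--Schmidt, so that $L(x^k,E^{T,x})$ is the operator \eqref{momentformula}. The inclusion $L(x^k,E^T)\subset L(x^k,E^{T,x})$ noted there can behave in three ways. For mixtures of number states it is an equality, because the assumption gives $\int|q|^kd\mu^T<\infty$, and hence \eqref{threshold} by rotation invariance. For $T=|\eta\ket\bra\eta|$ with $\eta\in D(|Q|^{k/2})\setminus D(Q^k)$, the smaller operator has domain $\{0\}$. For the state in (d), the inclusion is proper although both operators are densely defined.

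\end{document}
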